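\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Stable periodic billiard paths near a sequence of Veech triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C83, 37E35, 32G15}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}
\begin{abstract}
Triangles close to the isosceles triangle $V_n$ with base angles $\frac{\pi}{2n}$ are considered, for $n\geq 8$ a power of two. The length of the shortest stable periodic billiard path is shown to be unbounded along exactly one ray of triangles approaching $V_n$. This proves a conjecture of Hooper and Schwartz for coverings of punctured neighborhoods by stable orbit tiles. Outside an arbitrarily thin sector about the ray, three tiles are shown to suffice. For coverings by arbitrary tiles, the conjecture is reduced to a question about pairs of cylinders, which is left open.
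\end{abstract}
\maketitle

We consider periodic billiard paths in triangles close to $V_n$, the isosceles triangle with base angles $\alpha=\frac{\pi}{2n}$. Throughout, $n=2^k$ with $k\geq 3$. We write $\Delta(x,y)$ for the triangle whose acute angles are $\alpha+x$ and $\alpha+y$. The triangles which have a periodic path of a given combinatorial type form an \emph{orbit tile}. The path and its tile are \emph{stable} if the type survives all small perturbations of the triangle.

Forni has given a non-constructive proof that every polygon has a periodic path \cite{F}. Bounds on the length of such a path come from covering regions of parameter space by orbit tiles. Schwartz found that no neighborhood of the $30$--$60$--$90$ triangle has a finite covering \cite{S}. Hooper and Schwartz covered a neighborhood of every isosceles triangle \cite{HS}. Near $V_n$, they use three tiles outside the quadrant $x,y\geq0$, and an infinite sequence of stable tiles for this quadrant with its corner removed. They proved that $V_n$ itself has no stable periodic path, and conjectured that no neighborhood of $V_n$ has a finite covering by orbit tiles \cite[Conjecture 1.6]{HS}. Becker examined this conjecture in \cite{B}.

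We show that infinitely many stable tiles are indeed necessary. Let $L(x,y)$ be the least combinatorial length of a stable periodic path in $\Delta(x,y)$. By theorem \ref{thm:ray}, there is a constant $c>0$ such that for all small $t>0$,
\begin{equation}\label{eq:main}
L(t,t)\geq c\,t^{-\frac{1}{4n+1}}.
\end{equation}
Thus neither a punctured neighborhood of $V_n$, nor its intersection with the open quadrant $x,y>0$, is covered by finitely many stable tiles.

The rest of the quadrant behaves differently. Theorem \ref{thm:three} covers everything near $V_n$ outside an arbitrarily thin sector about the ray $x=y>0$ by three stable tiles. So for $(x,y)\neq(0,0)$, the length $L(tx,ty)$ stays bounded as $t\to0^+$ if and only if $(x,y)$ is not a positive multiple of $(1,1)$.

We do not prove the conjecture in full. The isosceles ray can be covered by an unstable tile, and we have not excluded that a stable tile has an initial segment of the ray in its boundary. Theorem \ref{thm:reduction} shows that this would force an exact identity between two adjacent cylinders on the unfolding of $V_n$.

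The proofs take place on a family of flat surfaces which deforms Veech's double $2n$-gon \cite{V}. The study of nearby periodic paths through their degenerate limits follows \cite{S} and \cite{B}. To build the new tiles, we use the nearest neighbor recurrence by which multi-twists act on the homology classes of a chain of cylinders. This goes back to Thurston \cite{T}, and was worked out for a limit of these surfaces by Hooper \cite{H}.

Section \ref{sect:unfoldings} recalls unfoldings and the results we take from \cite{HS}. The surfaces are built in section \ref{sect:family}. Section \ref{sect:ray}, on the isosceles ray, and section \ref{sect:rest}, on the other directions, can then be read in either order. One estimate is deferred to the appendix. All constants, including those implicit in $O(\cdot)$, depend only on $n$.

\section{Unfoldings and orbit tiles}\label{sect:unfoldings}

Name the vertices of $\Delta(x,y)$ so that the angles at $A$ and $B$ are $\alpha+x$ and $\alpha+y$, and scale so that $AB$ has length $2\cos\alpha$. The short sides of $V_n$ then have length one.

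A \emph{word} $W$ is a cyclic sequence of sides with no immediate repetitions. We take its length to be even, by running through a path twice if necessary. Its orbit tile is denoted $O(W)$. Reflecting a triangle repeatedly in the sides listed by $W$ produces a periodic strip of triangles, the \emph{unfolding}. The word is \emph{stable} if the isometry which advances the unfolding by one period is a translation for every triangle. The tile of an unstable word lies in a locally finite union of lines.

For a stable word, let $\tau$ be the translation vector. When $\tau\neq0$ we draw it pointing to the right. Each side in which we reflect has a \emph{top} endpoint, on our left as we advance through the strip, and a \emph{bottom} endpoint. A triangle lies in $O(W)$ if and only if $\tau\neq0$ and every top vertex is strictly higher than every bottom vertex. In particular, stable tiles are open. See \cite[\S2]{HS}.

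\begin{theorem}[Hooper--Schwartz, {\cite[Theorems 1.5 and 1.3]{HS}}]\label{thm:HS}
Let $n=2^k$ with $k\geq3$.
\begin{enumerate}
\item The triangle $V_n$ is not in the interior of any orbit tile. So it has no stable periodic path.
\item There is a word whose tile contains $\Delta(x,y)$ for all sufficiently small $x,y<0$.
\end{enumerate}
\end{theorem}

The word in the second statement is stable, since its tile has interior.

\section{A family of flat surfaces}\label{sect:family}

Let $P_A$ and $P_B$ be translates of the regular $2n$-gon with vertices $e^{2j\alpha i}$, and call their centers $A$ and $B$. Gluing each side of $P_A$ to the opposite side of $P_B$ gives a translation surface $S$. The radii from the centers to the vertices, and the segments joining $A$ to $B$ through the midpoints of the sides, cut $S$ into $4n$ copies of $V_n$. This is the usual unfolded surface of $V_n$. Let $\Sigma$ be the set of vertices of these triangles, including $A$ and $B$, and set $S^\circ=S\smallsetminus\Sigma$. Saddle connections are taken with respect to $\Sigma$.

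Replacing each triangle by a copy of $\Delta(x,y)$ gives a flat surface $S(x,y)$. For a path in $S^\circ$, let $a$ be the signed number of radii of $P_A$ it crosses, counted counterclockwise about $A$. Define $b$ in the same way using $P_B$. The rotational holonomy of a closed curve in $S(x,y)$ is the angle
$$\eta=2xa+2yb.$$
Stable words correspond to closed curves in $S^\circ$ with $a=b=0$.

Along a path $\beta$, let $\theta$ be the value of $2xa+2yb$ on the initial portion of $\beta$. When $\beta$ is developed into the plane using $S(x,y)$, the vector joining its endpoints is
\begin{equation}\label{eq:develop}
z_\beta=\int_\beta e^{i\theta}M(dz).
\end{equation}
Here $M$ is the real linear map which takes the current triangle of $S$ to a copy of $\Delta(x,y)$ and fixes its long side. It is analytic in $(x,y)$, and its derivative at the origin is bounded.

We use three involutions of $S$. The map $\iota$ exchanges the polygons by translation, $\sigma$ exchanges them by a rotation by $\pi$, and $r=\iota\sigma$ rotates each about its center. All three act isometrically on $S(t,t)$.

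\subsection{Cylinders}\label{sect:cylinders}

Let $d_s$ be the direction $e^{s\alpha i}$. Whenever a direction is under discussion, we picture it pointing to the right. For $0\leq j\leq 2n$, the two points of $\partial P_A$ at polar angles $(s+n\pm j)\alpha$ are said to have \emph{level} $j$. They are joined by a chord parallel to $d_s$.

If $j+s$ is even, this chord joins two vertices. We call it $f_j$, and set $f'_j=\sigma(f_j)$. If $j+s$ is odd and $0<j<2n$, the chord joins the midpoints of two sides. Together with its image under $\sigma$, it forms the core of a cylinder $Z^s_j$. We call the boundary components of a cylinder its \emph{rims}. The top rim of $Z^s_j$ is $f_{j-1}\cup f'_{j+1}$, and the bottom rim is $f_{j+1}\cup f'_{j-1}$.

The two parities of $s$ differ at the ends and in the middle.
\begin{itemize}
\item For $s$ even, $f_0$ and $f_{2n}$ are points. The chords $f_n$ and $f_n'$ pass through $A$ and $B$, so each consists of two saddle connections.
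\item For $s$ odd, $f_1=f_1'$ and $f_{2n-1}=f'_{2n-1}$. The core of $Z^s_n$ passes through $A$ and $B$. It divides $Z^s_n$ into an upper cylinder $Z_n^+$ and a lower cylinder $Z_n^-$.
\end{itemize}
Orient the cores in the direction $d_s$. Counting radii gives
\begin{equation}\label{eq:ab}
(a,b)(Z_j^s)=\begin{cases}(-j,\,j)&\text{if } j<n,\\ (2n-j,\,j-2n)&\text{if } j>n,\end{cases}
\qquad (a,b)(Z_n^\pm)=\mp(n,n).
\end{equation}

The circumference of each $Z^s_j$ is $2\cot\alpha$ times its height. So there is an affine automorphism $T_s$ of $S$ which performs one Dehn twist in each $Z_j^s$. It preserves $\Sigma$ and commutes with $\iota$ and $\sigma$. Suppose $m\in\Z$, with $m$ even if $s$ is odd. Then a closed geodesic $\gamma\subset S^\circ$ transverse to $d_s$ satisfies
\begin{equation}\label{eq:twist}
[T_s^m\gamma]=[\gamma]\pm m\sum_j \#(\gamma,Z_j^s)\,[Z_j^s]
\quad\text{in } H_1(S^\circ).
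\end{equation}
Here $\#$ counts crossings, $[Z_n^s]$ means $\frac12([Z_n^+]+[Z_n^-])$, and the sign depends only on the two directions.

The derivatives of $T_0$ and $T_1$ generate the $(n,\infty,\infty)$ triangle group, whose cusps are represented by $d_0$ and $d_1$. By Veech's theorem \cite{V}, every direction containing a closed geodesic or a segment joining cone points is the image of $\pm d_0$ or $\pm d_1$ under $\langle T_0,T_1\rangle$. We call such a direction \emph{even} or \emph{odd} accordingly, and carry the names $Z_j$ and $f_j$ over to it. The involutions permute these objects exactly as they do in the direction $d_s$.

\subsection{Chains}

Fix an even or odd direction. A \emph{corner} is a sector of angle $\pi$ at a point of $\Sigma$, lying between an incoming and an outgoing saddle connection in this direction. Each corner belongs to a rim. Its \emph{sign} is $\chi=+1$ if it lies below these saddle connections, and $\chi=-1$ if it lies above.

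A \emph{chain} is a cyclic sequence of saddle connections in this direction, each joined to the next by a corner. Pushing a chain slightly into its corners gives a closed curve in $S^\circ$, and hence a word. Corners of sign $+1$ give top vertices of the unfolding, and corners of sign $-1$ give bottom vertices. The chain \emph{crosses} one of its saddle connections \emph{upward} if the corners at the start and the end have signs $+1$ and $-1$. It crosses \emph{downward} if they have signs $-1$ and $+1$.

Let $G$ be the graph whose vertices are the rims, and in which each saddle connection is an edge joining the two rims that contain it. The crossings of a chain describe a closed walk in $G$.

For small $(x,y)$, the \emph{turning} at a corner $\xi$ from $e$ to $e'$ is the small angle $\kappa(\xi)=\arg(z_{e'}/z_e)$, where $e$ and $e'$ are developed through $\xi$. The total turning along a rim is the value of $\eta$ on the core of its cylinder. If a chain has a stable word, we develop it with $\tau$ horizontal. The \emph{slope} of a saddle connection of the chain is then the small angle it makes with $\tau$. At each corner, the slope increases by the turning.

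\section{The isosceles ray}\label{sect:ray}

\begin{theorem}[Long stable paths]\label{thm:ray}
There is a $c>0$ with the following property. If $W$ is a stable word of length $L$ and $0<t\leq cL^{-4n-1}$, then $\Delta(t,t)\notin O(W)$.
\end{theorem}

This gives equation \ref{eq:main}. To describe what remains of the conjecture, consider a saddle connection $e$ of $S$, with cylinders $X$ below it and $Y$ above it, such that $a+b=0$ on both cores. On $S(t,t)$, the two rims containing $e$ have translational holonomy. We call $(X,Y)$ a \emph{rigid pair} if both translations are parallel to $z_e$ for all small $t$.

\begin{theorem}[Arbitrary tiles]\label{thm:reduction}
If a neighborhood of $V_n$ is covered by finitely many orbit tiles, then $S$ has a rigid pair with $b(X)\,b(Y)<0$.
\end{theorem}

Both theorems start from the following lemma, which is proved in the appendix.

\begin{lemma}[Passing to a chain]\label{lem:chain}
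There is a $c>0$ with the following property. Let $W$ be a stable word of length $L$, let $0<t\leq cL^{-4n-1}$, and suppose $\Delta(t,t)$ is in the closure of $O(W)$. Then the curve of $W$ is homotopic in $S^\circ$ to a chain, depending only on $W$, which has a crossing. On $S(t,t)$, the slopes of this chain and the turnings at all corners in its direction are $O(tL)$. Moreover, there is a horizontal line such that the height $h$ above this line of each corner of the developed chain satisfies
\begin{equation}\label{eq:weak}
\chi h\geq0.
\end{equation}
If $\Delta(t,t)\in O(W)$, the line can be chosen to make these inequalities strict.
\end{lemma}

For the rest of this section we work on $S(t,t)$, with a chain and a line as in the lemma. By \eqref{eq:weak}, the slope is nonpositive at an upward crossing and nonnegative at a downward crossing. If the slope at a crossing is zero, then the crossed saddle connection lies on the line.

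\subsection{Flat trees}

\begin{lemma}[Turnings]\label{lem:turnings}
The following hold on $S(t,t)$.
\begin{enumerate}
\item $\kappa(\iota\xi)=\kappa(\xi)$ and $\kappa(\sigma\xi)=\kappa(r\xi)=-\kappa(\xi)$.
\item For $j\neq n$, the rims of $Z_j$ have total turning zero, and so $(a+b)(Z_j)=0$.
\item A corner at $A$ or $B$ has turning $2nt\chi$.
\item In an odd direction, both corners of the top rim of $Z_n^+$ have turning $-2nt$. Both corners of the bottom rim of $Z_n^-$ have turning $2nt$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three involutions are orientation preserving isometries, and $\sigma$ and $r$ reverse the direction of travel. This gives (1). The two rims of $Z_j$ both have total turning $\eta(Z_j)$, and $\sigma$ exchanges them, so (2) follows from (1). The two corners at $A$ are exchanged by $r$, and their turnings differ by the excess cone angle $4nt$. The same holds at $B$, which gives (3). By (3), the bottom rim of $Z_n^+$ has total turning $-4nt$. So does its top rim, whose two corners are exchanged by $\iota$. The argument for $Z_n^-$ is the same.
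\end{proof}

A \emph{flat tree} is a set $H$ of rims, each of total turning zero, which induces a tree in $G$. On a single such rim, there is a function $\phi$ of its saddle connections which increases by $\kappa(\xi)$ at each corner $\xi$. It is unique up to a constant. Since $H$ is a tree, we can choose the constants so that these functions agree on shared saddle connections. We call $\phi$ the \emph{potential} of $H$.

\begin{lemma}[Potential]\label{lem:potential}
Consider a portion of the chain which begins and ends with a saddle connection, and whose corners lie in a flat tree. Along this portion, the slope minus the potential is constant. If the portion crosses a saddle connection both upward and downward, then that saddle connection has slope zero throughout the portion.
\end{lemma}
\begin{proof}
The slope and the potential have the same increments. So a given saddle connection always has the same slope. In the last statement, this slope is both nonpositive and nonnegative.
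\end{proof}

The main step is to show that the chain cannot make use of the curvature at $A$ and $B$.

\begin{proposition}\label{prop:tree}
All the corners of the chain lie in one flat tree. In an even direction, the chain does not cross the halves of $f_n$ or $f_n'$.
\end{proposition}

\subsection{Odd directions}

\begin{proof}[Proof of proposition \ref{prop:tree} in an odd direction]
The graph $G$ has two components. The first consists of the two rims through $A$ and $B$. Suppose the chain lies there. At a highest corner the turning is nonpositive. So $\chi=-1$ by lemma \ref{lem:turnings}(3), and the height is nonpositive by \eqref{eq:weak}. Similarly, a lowest corner has nonnegative height. Then the chain lies on the line, which is impossible because its turnings are nonzero.

The second component is a cycle. It contains the top rim $R^+$ of $Z_n^+$ and the bottom rim $R^-$ of $Z_n^-$. Deleting these leaves two paths: the path $H$ formed by the rims of $Z_2,\ldots,Z_{n-2}$, and its image $\iota H$. Each is a flat tree, joined to $R^+$ by one edge at one end and to $R^-$ by one edge at the other. We choose their potentials to correspond under $\iota$.

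Suppose the chain has a corner on $R^+$ or $R^-$. Since it has a crossing, it makes excursions into $H$ or $\iota H$ between its visits to these rims. We claim that the first and last saddle connections of every excursion have slope zero.

If an excursion returns to the rim it came from, these two saddle connections are the same and are crossed in opposite ways. The claim then follows from lemma \ref{lem:potential}.

Otherwise the excursion runs from one of $R^\pm$ to the other. Because the chain is closed, another excursion runs the opposite way. After applying $\iota$ where necessary, we may regard both as excursions into $H$. Let $e$ and $e'$ be the two saddle connections on an end rim of $H$. Passing through this rim, one of the excursions crosses $e$ upward and $e'$ downward, so $\phi(e)\leq\phi(e')$. The other crosses $e$ downward and $e'$ upward, so $\phi(e)\geq\phi(e')$. Thus $e$ and $e'$ have equal slopes in each of the two excursions. One of these slopes is nonpositive and the other is nonnegative, so both vanish. Applying this at both ends of $H$ proves the claim.

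Between two consecutive excursions, the chain passes through at least one corner, and all these corners are on the same rim $R^\pm$. By lemma \ref{lem:turnings}(4), the slope changes by a nonzero multiple of $2nt$. This contradicts the claim. So the chain stays in $H$ or in $\iota H$.
\end{proof}

\subsection{Even directions}

\begin{proof}[Proof of proposition \ref{prop:tree} in an even direction]
Each component of $G$ is a path with one doubled edge. In the component containing the chain, the doubled edge consists of the halves $g_1$ and $g_2$ of $f_n$ or $f'_n$, listed in the order of travel. They are exchanged by $r$. Deleting them leaves two flat trees, one attached above $g_1\cup g_2$ and one attached below. It suffices to show that neither $g_1$ nor $g_2$ is crossed.

Consider one passage of the chain along $g_1\cup g_2$. Let $u_1$ and $u_2$ be the two slopes. Let $\chi$ be the sign of the corner between $g_1$ and $g_2$, and let $\chi'$ be the sign of the corner at the end of $g_2$. By lemma \ref{lem:turnings}(3),
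$$u_1=u_2-2nt\chi.$$
Until the next passage, the chain stays in the flat tree determined by $\chi'$. The rim of this tree containing $g_1\cup g_2$ has total turning zero, and its corner between $g_1$ and $g_2$ contributes $2nt\chi'$. By lemma \ref{lem:potential}, the slope of $g_1$ at the next passage is
$$u_1'=u_2-2nt\chi'.$$
If $g_2$ is not crossed, then $u_1'=u_1$. If it is crossed, then $\chi'=-\chi$ and $\chi u_2\leq0$. In this case $|u_1'|\leq|u_1|$, with equality only if $u_2=0$. This is where we use $t>0$.

The chain is periodic, so $|u_1|$ is the same at every passage, and $g_2$ can be crossed only with slope zero. Applying $r$ and reversing the order gives another chain satisfying \eqref{eq:weak}. So $g_1$ too can be crossed only with slope zero.

Suppose now that one of them is crossed. By the same symmetry we may assume it is $g_1$. Then $u_1=0$ at every passage, so $u_2\neq0$ and $g_2$ is never crossed. Hence $g_1$ is crossed in both ways.

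Follow the chain from an upward crossing of $g_1$ to the next downward crossing. It starts along the rim $Y$ above $g_1$, which consists of $g_1$, $g_2$ and a third saddle connection $f$. Here $g_1$ starts on the line, and $g_2$ has slope $-2nt$. If $f$ had slope zero, then the chain would be strictly below the line from the end of $g_2$ on, for as long as it stayed on $Y$. It could never cross $f$ or $g_1$ to leave $Y$. So $f$ has nonzero slope, and by lemma \ref{lem:potential} it is not crossed. The chain therefore winds around $Y$ and returns to a copy of $g_1$ on the line. This shows that the translation of $Y$ is parallel to $g_1$.

In the same way, the translation of the rim $rY$ below $g_1$ is parallel to $g_1$. Applying $r$, the translation of $Y$ is parallel to $g_2$. But the turning from $g_1$ to $g_2$ is nonzero. This is a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

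\begin{proof}[Proof of theorem \ref{thm:ray}]
Suppose $\Delta(t,t)\in O(W)$, and take the chain of lemma \ref{lem:chain}, with strict inequalities. By proposition \ref{prop:tree}, it describes a closed walk in a flat tree. Such a walk crosses every edge it uses in both ways. By lemma \ref{lem:potential}, every crossed saddle connection lies on the line. There is at least one crossing, so the inequalities \eqref{eq:weak} are not all strict.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:reduction}]
Unstable tiles are nowhere dense. So the closures of finitely many stable tiles cover a neighborhood of $V_n$, and one closure $\overline{O(W)}$ contains $\Delta(t,t)$ for a sequence of values $t\to0^+$. For the small values in this sequence, the chain of $W$ lies in a flat tree, and every crossed saddle connection lies on the line.

Each rim visited by the chain then has horizontal translation. Indeed, if two of its saddle connections are crossed, they make up the whole rim, by the last statement of proposition \ref{prop:tree}. If only one is crossed, the chain winds around the rim from one copy of this saddle connection on the line to another. Parallelism is an analytic condition on $t$. So the cylinders on the two sides of any crossed saddle connection form a rigid pair.

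A closed walk in a tree makes a positive number of full turns around each rim it visits. Thus the homology class of the chain is a combination of the corresponding cores with positive coefficients. Each of these cores has $a+b=0$, and so has $b\neq0$ by theorem \ref{thm:HS}(1). The whole chain has $b=0$. Both signs of $b$ must therefore occur, and they occur on two adjacent rims.
\end{proof}

\begin{remark}
Rigid pairs exist. In the direction $d_s$, the reflection of $S(t,t)$ in the perpendicular axes exchanges the two corners on each rim of $Z^s_j$ for $1<j<n-1$, so these corners have turning zero. But by \eqref{eq:ab}, all these cylinders have $b>0$. The next section constructs adjacent cylinders on which $b$ has opposite signs. We do not know whether a pair can have both properties.
\end{remark}

\section{The other directions}\label{sect:rest}

\begin{theorem}[Three tiles]\label{thm:three}
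For every $\varepsilon>0$, there are three stable words whose tiles together contain $\Delta(x,y)$ for all sufficiently small $(x,y)\neq(0,0)$ with $|x-y|\geq\varepsilon(x+y)$.
\end{theorem}

The new paths are trapped between two adjacent cylinders, each of which bends them back toward the other. We first give a general criterion for this, and then find cylinders which satisfy it.

\subsection{Paths between two cylinders}

Let $e$ be a saddle connection in an even or odd direction, with cylinders $X$ below and $Y$ above. Assume the top rim of $X$ is $e\cup e_X$ and the bottom rim of $Y$ is $e\cup e_Y$, for single saddle connections $e_X$ and $e_Y$. Let $\ell$, $\ell_X$ and $\ell_Y$ be the lengths of $e$, $e_X$ and $e_Y$, and set $\Lambda=\ell+\max(\ell_X,\ell_Y)$.

To first order in $(x,y)$, the turnings from $e$ to $e_X$ and from $e_X$ to $e$ have the form
$$\tfrac12\eta(X)+\delta_X\quad\text{and}\quad\tfrac12\eta(X)-\delta_X.$$
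We call the linear function $\delta_X$ the \emph{tilt} of $X$, and define $\delta_Y$ likewise.

\begin{lemma}[Two cylinders]\label{lem:two}
Suppose $p$ and $q$ are positive integers such that $p\,(a,b)(X)+q\,(a,b)(Y)=0$. Let $Q$ be a closed cone whose nonzero points satisfy $\eta(X)<0<\eta(Y)$ and
\begin{equation}\label{eq:tilt}
\max(|\delta_X|,|\delta_Y|)\leq\frac{\ell}{20\Lambda}\min\big(|\eta(X)|,\eta(Y)\big).
\end{equation}
Then the chain $(e\,e_X)^p(e\,e_Y)^q$ has a stable word, whose tile contains $\Delta(x,y)$ for all sufficiently small nonzero $(x,y)\in Q$.
\end{lemma}
\begin{proof}
The word is stable because $a=b=0$ on the chain. Unfold it for $V_n$. The corners of the chain lie on one horizontal line. All other top vertices are strictly above this line, and all other bottom vertices are strictly below it. So it suffices to show that after the perturbation, the corners in $X$ are higher than the corners in $Y$. Since $Q$ is a closed cone, it is enough to prove strict inequalities to first order at each nonzero point of $Q$. All slopes and heights below are first order terms.

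Set $K=p|\eta(X)|=q\,\eta(Y)$, and let $\delta$ be the left side of \eqref{eq:tilt}. The chain crosses two copies of $e$ in each period. Write their slopes as $u+\frac K2$, where it enters $X$, and $u-\frac K2$, where it leaves $X$. In between, the slopes of the copies of $e$ form an arithmetic progression. The slope of each copy of $e_X$ exceeds the mean of its two neighbors by $\delta_X$. So from the midpoint of the first crossed copy to the midpoint of the second, the height changes by
$$D=p\big((\ell+\ell_X)u+\ell_X\delta_X\big).$$
The height returns to its initial value after a period, so also
$$-D=q\big((\ell+\ell_Y)u+\ell_Y\delta_Y\big).$$
Adding these equations gives $|u|\leq\delta$. By \eqref{eq:tilt}, we obtain
$$|u|\leq \frac{K}{20}\quad\text{and}\quad|D|\leq2p\Lambda\delta\leq\frac{\ell K}{10}.$$

Measure heights from the midpoint of the first crossed copy. The first and last corners in $X$ have heights
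$$\frac{\ell K}4+\frac{\ell u}2\quad\text{and}\quad\frac{\ell K}4-\frac{\ell u}2+D.$$
Both are positive. All turnings in $X$ are negative by \eqref{eq:tilt}, so this part of the chain is concave, and all its corners have positive height. The first and last corners in $Y$ have heights
$$-\frac{\ell K}4+\frac{\ell u}2+D\quad\text{and}\quad-\frac{\ell K}4-\frac{\ell u}2.$$
Both are negative. This part of the chain is convex, so all its corners have negative height.
\end{proof}

\subsection{A change of sign}

We apply equation \ref{eq:twist} to the cylinders in the neighboring directions $d_{n-1}$ and $d_n$. The crossing numbers are read off from levels. Suppose the chord of a core runs from level $j_1$ to level $j_2$ with respect to $d_s$. Then the core crosses $Z^s_j$ once if $j\in\{j_1,j_2\}$, and twice if $j$ is strictly between them. In particular, $Z_j^{n}$ crosses each of $Z_{j\pm1}^{n-1}$ once, and $Z^{n-1}_j$ crosses each of $Z^n_{j\pm1}$ once, whenever these cylinders exist.

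\begin{proposition}\label{prop:sign}
There is an affine automorphism $\Psi$ preserving $\Sigma$, and an even $j$ with $4\leq j\leq n-4$, with the following properties. We have $a+b=0$ on $\Psi Z_l^{n-1}$ and on $\Psi Z_l^n$ for $l<n$. The numbers $b_l=b(\Psi Z^n_l)$ satisfy
$$b_{j-1}+b_{j+1}<0<b_{j+1}+b_{j+3}.$$
\end{proposition}
\begin{proof}
First we twist in the direction $d_0$. By \eqref{eq:ab}, the cylinders in this direction have $a+b=0$, and their values of $b$ are antisymmetric about level $n$. The chord of $Z^n_l$ runs from level $n+l$ to level $n-l$. So the sum in \eqref{eq:twist} contributes nothing to $(a,b)$. The same holds for the two halves of $Z^{n-1}_n$, which run from level $2n-1$ to level $1$.

For $2\leq l\leq n-2$, the chord of $Z_l^{n-1}$ runs from level $n-1+l$ to level $n-1-l$. After antisymmetric terms cancel, the sum contributes
$$(n+1-l)+(n-1-l)=2(n-l)$$
to $b$. So for one choice of $\Psi_0=T_0^{\pm1}$,
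$$b(\Psi_0Z_l^n)=l\quad\text{and}\quad b(\Psi_0Z_l^{n-1})=l-2(n-l)=3l-2n\qquad(l<n).$$
Also $a+b=0$ on these curves, and $(a,b)=0$ on $\Psi_0([Z_n^+]+[Z_n^-])$.

Now let $\Psi=\Psi_0T_{n-1}^{\pm2}$, with the sign which makes the sum in \eqref{eq:twist} positive for curves in the direction $d_n$. Then
$$b_l=l+4(3l-2n)=13l-8n\quad\text{for } 3\leq l\leq n-3,$$
$$b_{n-1}=n-1+2(n-6)=3n-13.$$
Hence $b_{l-1}+b_{l+1}$ equals $26l-16n$ for even $l$ with $4\leq l\leq n-4$, and equals $8n-52$ for $l=n-2$. As $n\geq8$, the first term of this sequence is negative and the last is positive. No term vanishes, because $13$ does not divide $n$. So a negative term is followed by a positive one.
\end{proof}

\subsection{Removing the tilt}

A high power of one more twist makes the holonomy large while the tilt stays bounded.

\begin{proof}[Proof of theorem \ref{thm:three}]
We may assume $\varepsilon\leq1$. A point with $|x-y|<\varepsilon(|x|+|y|)$ has $xy>0$. If $x,y>0$, it is excluded from the theorem. If $x,y<0$, it is covered by theorem \ref{thm:HS}(2). By the symmetry exchanging $x$ and $y$, it remains to cover the small nonzero points of the cone
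$$Q=\{(x,y):y-x\geq\varepsilon\rho\},\qquad\text{where }\rho=|x|+|y|,$$
by one stable tile.

Take $\Psi$ and $j$ from proposition \ref{prop:sign}. For $N>0$, let $\Phi=\Psi T_n^{\pm N}$, with the sign which makes the sum in \eqref{eq:twist} positive for curves in the direction $d_{n-1}$. Using the saddle connections in the direction $d_{n-1}$, set
$$X=\Phi Z_j^{n-1},\qquad Y=\Phi Z_{j+2}^{n-1},\qquad e=\Phi f'_{j+1}.$$
Then $X$ is below $e$ and $Y$ is above it, with $e_X=\Phi f_{j-1}$ and $e_Y=\Phi f_{j+3}$. The ratio $\ell/\Lambda$ is affinely invariant, so it does not depend on $N$.

We have $a+b=0$ on $X$ and on $Y$, and
$$b(X)=N(b_{j-1}+b_{j+1})+O(1),\qquad b(Y)=N(b_{j+1}+b_{j+3})+O(1).$$
For large $N$ these have opposite signs, and we take $p=b(Y)$ and $q=-b(X)$. On these two cores $\eta=2(y-x)b$. So for large $N$, on $Q$ we have
\begin{equation}\label{eq:large}
\eta(X)\leq-N\varepsilon\rho\quad\text{and}\quad\eta(Y)\geq N\varepsilon\rho.
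\end{equation}

We claim that $\delta_X$ and $\delta_Y$ are $O(\rho)$, uniformly in $N$. Differentiating \eqref{eq:develop} shows that the first order change in the direction of a saddle connection is the mean of $\theta$ along it, up to an error $O(\rho)$. Also, $\theta$ changes by $O(\rho)$ in passing through a corner.

For odd $l<n$, each of $f_l$ and $f'_l$ crosses the cylinder $Z_l^n$ from one rim to the other. Its image under $\Phi$ crosses the fixed cylinder $\Psi Z^n_l$, winding around it $N+O(1)$ times. Write $\eta_l=\eta(\Psi Z_l^n)$. On the universal cover of this cylinder, $\theta$ increases by $\eta_l$ under the deck translation, and varies by $O(\rho)$ on a fundamental parallelogram. So along the saddle connection, $\theta$ is within $O(\rho)$ of an affine function of arclength whose total increase is $N\eta_l$.

Now develop $e$, $e_X$ and $e$ in turn, starting from $\theta=0$. Up to $O(\rho)$, the three means of $\theta$ are
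$$\tfrac N2\eta_{j+1},\qquad N\eta_{j+1}+\tfrac N2\eta_{j-1},\qquad \tfrac{3N}2\eta_{j+1}+N\eta_{j-1}.$$
The middle one is the average of the other two. Thus $\delta_X=O(\rho)$, and the same argument applies to $\delta_Y$.

By the claim and \eqref{eq:large}, inequality \eqref{eq:tilt} holds on $Q$ once $N$ is large enough. We fix such an $N$ and apply lemma \ref{lem:two}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of lemma \ref{lem:chain}]
Unfold $W$ for the triangles $\Delta(s,s)$ with $0\leq s\leq t$, keeping the long side of the first triangle fixed. By \eqref{eq:develop}, the vector $\tau$ and the vectors joining vertices within one period have length $O(L)$, and their derivatives in $s$ are $O(L^2)$.

A straight segment of length $\lambda$ crosses $O(1+\lambda)$ sides of triangles. So near $V_n$, the ratio $|\tau|/L$ is bounded below on $O(W)$, and hence on its closure. Since $tL$ is small, $|\tau|/L$ stays bounded below for $0\leq s\leq t$.

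For a top vertex $v$ and a bottom vertex $v'$ in one period, set
$$F(s)=\operatorname{Im}\big((v-v')\,\overline\tau\big).$$
Then $F(t)\geq0$ and $|F(t)-F(0)|=O(tL^3)$. At $s=0$, each side in the unfolding is a power of $w=e^{\alpha i}$ or a sum of two such powers. So $2iF(0)$ is an algebraic integer in $\Q(w)$, a field of degree $2n$, and all its conjugates are $O(L^2)$. If it is nonzero, its norm has absolute value at least one, so $|F(0)|$ is at least a constant times $L^{-4n+2}$. For small $c$, the hypothesis $t\leq cL^{-4n-1}$ therefore gives $F(0)\geq0$.

So in the unfolding for $V_n$, no top vertex is lower than a bottom vertex. By theorem \ref{thm:HS}(1), the lowest top vertex and the highest bottom vertex have the same height. Consider the horizontal line through them. If we raise all top vertices and lower all bottom vertices slightly, this line runs through the interior of the resulting strip. Letting the displacement tend to zero, we see that the line lifts to a path in the original strip. The path passes each vertex it meets with angle $\pi$, below it for a top vertex and above it for a bottom vertex.

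This path projects to a closed path in $S$, which is either a closed geodesic or contains a segment joining cone points. So its direction is even or odd, and it is a chain homotopic to the curve of $W$. It has corners of both signs, and hence a crossing. Its corners are vertices of the unfolding. This gives \eqref{eq:weak} for $\Delta(t,t)$, with strict inequalities when $\Delta(t,t)\in O(W)$.

Finally, the direction is an affine image of $\pm d_0$ or $\pm d_1$. So the lengths of its saddle connections have bounded ratios, and all of them are $O(L)$. Thus $\theta$ varies by $O(tL)$ along any rim and along one period of the chain. By \eqref{eq:develop}, all the turnings and slopes are $O(tL)$.
\end{proof}

\begin{thebibliography}{HS09}

\bibitem[Bec14]{B} A. Becker, \emph{On the local theory of billiards in polygons}, arXiv:1405.1150.

\bibitem[For26]{F} G. Forni, \emph{Existence of a periodic orbit for billiards in polygons}, arXiv:2606.10102.

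\bibitem[Hoo08]{H} W. P. Hooper, \emph{Dynamics on an infinite surface with the lattice property}, arXiv preprint, 2008.

\bibitem[HS09]{HS} W. P. Hooper and R. E. Schwartz, \emph{Billiards in nearly isosceles triangles}, J. Mod. Dyn. \textbf{3} (2009), 159--231. Numbering follows the corrected version, arXiv:0807.3498.

\bibitem[Sch06]{S} R. E. Schwartz, \emph{Obtuse triangular billiards I: Near the $(2,3,6)$ triangle}, Experiment. Math. \textbf{15} (2006), 161--182.

\bibitem[Thu88]{T} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[Vee89]{V} W. A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\end{thebibliography}
\end{document}
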